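\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main1}{Main Result 1}
\newtheorem*{main2}{Main Result 2}
\newtheorem*{main3}{Main Result 3}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbb{G}}
\newcommand{\hg}{\widehat{\mathbb{G}}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
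\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Dixmier's similarity problem for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a discrete quantum group $\g$ of Kac type is amenable if and only if all non-degenerate representations of $\g\times\g$ are unitarizable. More generally, the product of any two discrete quantum groups with non-injective von Neumann algebras has a non-unitarizable invertible representation. In the characterization of amenability, $\g\times\g$ can be replaced by $\g$ if $\g$ is exact, or if the dimensions of the irreducible representations of its dual grow subexponentially. Under the latter condition we also settle the non-Kac case: all non-degenerate representations of $\g$ are unitarizable precisely when $\g$ is amenable and of Kac type. All the counterexamples can be taken with norm arbitrarily close to $1$.
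\end{abstract}

\maketitle

\section{Introduction}

Day \cite{Da50} and Dixmier \cite{Di50} proved that a uniformly bounded Hilbert space representation of an amenable group is similar to a unitary one, and Dixmier asked whether this property characterizes amenability. For a long time, general converses were available only under stronger hypotheses, such as simultaneous unitarizability of commuting representations \cite{Pi07} or unitarizability of a wreath product \cite{MoOz10}. For discrete groups, the question was recently answered affirmatively by OpenAI \cite{OAI26}.

A \textit{representation} of a discrete quantum group $\g$ on a Hilbert space $K$ is an element $V\in\ell^\infty(\g)\vt B(K)$ with $(\Delta\otimes\id)(V)=V_{13}V_{23}$. It is \textit{unitarizable} if $(1\otimes T)V(1\otimes T^{-1})$ is unitary for some invertible $T\in B(K)$, which forces $V$ to be invertible. There are two quantum versions of the Day--Dixmier theorem. If $\g$ is amenable, then its invertible representations are unitarizable \cite{BrDaSa13}. If $\g$ is also of Kac type, then so are all its non-degenerate representations \cite{BrYo19}. Two converse questions arise.
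\begin{enumerate}
\item Does unitarizability of all non-degenerate representations force $\g$ to be amenable?
\item Does it force $\g$ to be of Kac type?
\end{enumerate}
Question (1) is the quantum Dixmier problem. Khosravi and Youn \cite{KhYo26} raised it in a constructive form and treated the free unitary and free orthogonal quantum groups, by lifting representations from classical quotients that contain $\mathbb F_2$. Combined with \cite{OAI26}, their lifting principle covers every $\g$ with a non-amenable classical quotient. We know of no earlier result that does without such a quotient. For amenable $\g$, an affirmative answer to Question (2) was conjectured by Brannan and Youn \cite{BrYo19}, on the evidence of compact examples.

Our first result characterizes amenability through unitarizability for all discrete quantum groups of Kac type.

\begin{main1}
Let $\g_1,\g_2$ be discrete quantum groups such that neither $L^\infty(\hg_1)$ nor $L^\infty(\hg_2)$ is injective. For every $\epsilon>0$, the product $\g_1\times\g_2$ has a non-unitarizable invertible representation $V$ with $\norm{V},\norm{V^{-1}}\le1+\epsilon$.

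In particular, a discrete quantum group $\g$ of Kac type is amenable if and only if every non-degenerate representation of $\g\times\g$ is unitarizable.
\end{main1}

The method differs from that of \cite{OAI26}. We first amplify a spectral gap to an almost optimal one, using a technique from the theory of expander graphs \cite{BeTa11,Ta17,JMRW22}. The resulting unitaries drive a unitary walk on both factors at once. Its displacement can be measured in either factor, and almost optimality forces the two measurements to nearly agree. Each measurement is invariant under the other factor, so both are almost invariant under the product. Reversing the walk shows that they are far from all invariant operators.

To dispense with the second factor we impose one of two conditions. Recall that $\g$ is \textit{exact} if the reduced $C^*$-algebra $C_r(\hg)$ is exact \cite[Proposition 1.28]{VaVe07}. We say that $\g$ has \textit{subexponential dimension growth} if
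\begin{equation}
\lim_{\ell\to\infty}\Big(\max\{\dim u^\alpha: u^\alpha\text{ is an irreducible summand of }v^{\otimes\ell}\}\Big)^{1/\ell}=1
\end{equation}
for every finite-dimensional unitary representation $v$ of $\hg$. This places no restriction on the number of summands, so it holds for all discrete groups.

\begin{main2}
Let $\g$ be a discrete quantum group of Kac type that is exact or has subexponential dimension growth. The following are equivalent.
\begin{enumerate}
\item[(a)] $\g$ is amenable.
\item[(b)] Every non-degenerate representation of $\g$ is unitarizable.
\item[(c)] For some $\epsilon>0$, every invertible representation $V$ with $\norm V,\norm{V^{-1}}\le1+\epsilon$ is unitarizable.
\end{enumerate}
\end{main2}

This contains the theorem of \cite{OAI26}, and its proof follows the plan of that paper: split the edges of a Cayley graph into a row-sparse and a column-sparse part, attach random matrix weights, and conclude with a trace estimate. Two obstacles appear in the quantum case. The splitting is now a projection that need not commute with its translates. Moreover, its coefficients are matrices of unbounded size, so the union bound in \cite{OAI26} is unavailable. For exact $\g$ we show that the projection and its translates have coefficients in one exact $C^*$-algebra, which lets us use a theorem of Haagerup and Thorbj{\o}rnsen \cite{HaTh99}.

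Our third result concerns Question (2). For $\alpha\in\Irr(\hg)$, let $d_\alpha$ be the quantum dimension. Let $\nu_\alpha$ be the largest number of irreducible summands, counted with multiplicity, in any of the representations $\beta\otimes\alpha$ and $\beta\otimes\overline\alpha$ with $\beta\in\Irr(\hg)$.

\begin{main3}
Let $\g$ be a discrete quantum group with
\begin{equation}\label{eq-criterion}
\sup_{\alpha\in\Irr(\hg)}\frac{\log d_\alpha}{\log(1+\nu_\alpha)}=\infty.
\end{equation}
For every $\epsilon>0$, there is a non-degenerate representation of $\g$ of norm at most $1+\epsilon$ that is not invertible.

Consequently, if $\g$ has subexponential dimension growth, then all its non-degenerate representations are unitarizable if and only if $\g$ is amenable and of Kac type.
\end{main3}

Condition \eqref{eq-criterion} is a discrete counterpart of the criterion for compact quantum groups in \cite[Main Result 2]{KhYo26}. It shows that the Day--Dixmier theorem for non-degenerate representations fails for the amenable duals of the Drinfeld--Jimbo quantum groups.

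We do not answer Questions (1) and (2) in full generality. For Kac type, the remaining case of Question (1) is that of non-exact quantum groups without subexponential dimension growth. By Main Result 1, it is equivalent to asking whether unitarizability passes from $\g$ to $\g\times\g$.

\section{Preliminaries}

\subsection{Discrete quantum groups and their representations}

We refer to \cite{NeTu13} for background. Let $\g$ be a discrete quantum group with compact dual $\hg$. For $\alpha\in\Irr(\hg)$, fix a representative $u^\alpha=(u^\alpha_{ij})$ on a Hilbert space $H_\alpha$ of dimension $n_\alpha$. Then $\ell^\infty(\g)=\prod_\alpha B(H_\alpha)$. The coefficients $u_{ij}^\alpha$ span the Hopf $*$-algebra $\Pol(\hg)$, with antipode $S$ and Haar state $h$. We have $d_\alpha=\Tr(Q_\alpha)$, where $Q_\alpha$ is the Woronowicz matrix. Kac type means that every $Q_\alpha$ is $1$. Equivalently, $h$ is a trace; in that case $S^2=\id$, and $\overline u=(u_{ij}^*)$ is unitary for every finite-dimensional unitary representation $u$.

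If $\beta$ is a summand of $u\otimes\alpha$ or $\alpha\otimes u$, Frobenius reciprocity gives
\begin{equation}\label{eq-frob}
(\dim u)^{-1}\le n_\beta/n_\alpha\le\dim u.
\end{equation}
Hence these tensor products have at most $(\dim u)^2$ irreducible summands. In particular, $\nu_\alpha\le n_\alpha^2$.

A representation $V$ of $\g$ on $K$ is a bounded family of blocks $V^\alpha\in B(H_\alpha)\otimes B(K)$. It is \textit{non-degenerate} exactly when the block at the trivial class is the identity; see \cite[Section 2.3]{KhYo26}. We write $\Mor(V)$ for the algebra of all $A\in B(K)$ such that $1\otimes A$ commutes with $V$. Each unital $*$-homomorphism $\pi:\Pol(\hg)\to B(K)$ defines a unitary representation with blocks $\sum_{i,j}e_{ij}\otimes\pi(u_{ij}^\alpha)$.

Throughout, $\tr$ is the normalized trace on a matrix algebra, and tensor products of $C^*$-algebras are minimal.

\subsection{The regular representation and amenability}\label{sec-regular}

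Let $\cM=L^\infty(\hg)$ act on $H=L^2(\hg)$, with cyclic vector $\xi_0$ and modular conjugation $J$. Let $R$ be the unitary antipode. The $*$-homomorphism $\pi_r(a)=JR(a)^*J$ has weakly dense range in $\cM'$. The associated unitary representation $W$ of $\g$ therefore satisfies
\begin{equation}
W\in\ell^\infty(\g)\vt\cM',\qquad\Mor(W)=\cM.
\end{equation}
In the Kac case, $\pi_r(a)$ is right multiplication by $S(a)$.

We use two characterizations of amenability. First, if $\g$ is of Kac type, then $\g$ is amenable if and only if $\cM$ is injective \cite{Ru96}. Second, $\g$ is amenable if and only if $\dim v$ lies in the spectrum of $\operatorname{Re}\chi_v\in\cM$ for every finite-dimensional unitary representation $v$ of $\hg$, where $\chi_v$ is the character \cite{To06,Ky08}. Replacing $v$ by $1\oplus v\oplus\overline v$, we see that a non-amenable $\g$ admits a self-conjugate $v$ with
\begin{equation}\label{eq-kesten}
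\norm{\chi_v}<\dim v.
\end{equation}

\subsection{Triangular representations}

For a unitary representation $U$ on $K$ and $A\in B(K)$, put
\[
\partial_U(A)=\norm{(1\otimes A)U-U(1\otimes A)}.
\]
The following is the quantum form of a standard argument; compare \cite{BoFe91,MoOz10,OAI26}.

\begin{lemma}\label{lem-triangular}
Suppose that for each $m\in\mathbb N$ there are a unitary representation $U_m$ of $\g$ and an operator $A_m$ with
\[
\dist(A_m,\Mor(U_m))>m\,\partial_{U_m}(A_m).
\]
Then for every $\epsilon>0$ there is a non-unitarizable invertible representation $V$ of $\g$ with $\norm V,\norm{V^{-1}}\le1+\epsilon$.
\end{lemma}

\begin{proof}
Since $A_m\notin\Mor(U_m)$, we may rescale so that $\partial_{U_m}(A_m)=\epsilon$. We write $A$ for $1\otimes A$. Put
\[
U=\bigoplus_mU_m,\qquad C=\bigoplus_m(A_mU_m-U_mA_m),\qquad V=\begin{pmatrix}U&C\\0&U\end{pmatrix}.
\]
Then $V$ is the direct sum of the conjugates of $U_m\oplus U_m$ by $\left(\begin{smallmatrix}1&A_m\\0&1\end{smallmatrix}\right)$, so it is a non-degenerate representation. Its inverse is $\left(\begin{smallmatrix}U^*&-U^*CU^*\\0&U^*\end{smallmatrix}\right)$, and both norm bounds follow.

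If $T$ unitarizes $V$, then $P=T^*T$ satisfies $V^*PV=P$. The first row of this identity says that the invertible operator $P_{11}$ commutes with $U$, and that $P_{11}C=UP_{12}-P_{12}U$. Thus $C=UB-BU$ for $B=P_{11}^{-1}P_{12}$. If $B_m$ is the compression of $B$ to the $m$-th summand, then $A_m+B_m\in\Mor(U_m)$. This gives $m\epsilon<\norm B$ for all $m$, which is impossible.
\end{proof}

\section{The main results}

\subsection{Non-unitarizable representations of products}

We begin with the amplification step. It is the operator version, due to Jeronimo, Mittal, Roy and Wigderson \cite{JMRW22}, of a construction of Ben-Aroya and Ta-Shma \cite{BeTa11,Ta17}. Since we need no efficient algorithm, a short proof is available.

\begin{lemma}\label{lem-amplify}
Let $N\in\mathbb N$, $\lambda_0\in(0,1)$ and $\eta>0$. There are arbitrarily large integers $D$ and words $w_1,\dots,w_D$ in $N$ letters, not necessarily distinct, such that all unitaries $f_1,\dots,f_N$ on a Hilbert space $K$ satisfy
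\[
\Big\Vert\sum_{i=1}^Nf_i\Big\Vert\le\lambda_0N\quad\Longrightarrow\quad\Big\Vert\sum_{j=1}^Dw_j(f_1,\dots,f_N)\Big\Vert\le D^{\frac12+\eta}.
\]
\end{lemma}

\begin{proof}
Fix $s\ge2$ with $\frac1{2s}<\eta$. Let $m\in\mathbb N$ and $\lambda=\lambda_0^m$. Index the words of length $m$ by the cyclic group $Z$ of order $N^m$, and let $F(c)$, $c\in Z$, be their values at $(f_i)$. The mean $F_0$ of $F$ has norm at most $\lambda$.

Put $B=Z^s$ and $q=\lceil4\lambda^{-2}\log(4|B|)\rceil$. Choose $a_1,\dots,a_q\in B$ independently and uniformly. By Hoeffding's inequality, a given non-trivial character $\chi$ of $B$ satisfies $|\sum_i\chi(a_i)|>\lambda q$ with probability at most $4e^{-q\lambda^2/4}\le|B|^{-1}$. So we can fix $a_1,\dots,a_q$ such that this happens for no non-trivial $\chi$. On $\ell^2(B;K)$ define
\[
(P\xi)(b)=\frac1q\sum_{i=1}^q\xi(b+a_i),\qquad(F_r\xi)(b)=F(b_r)\xi(b)\quad(1\le r\le s).
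\]
Then $P=I+Q$, where $I$ is the projection onto the constant functions and $\norm Q\le\lambda$. Moreover,
\begin{equation}\label{eq-vanish}
\norm{IF_rI}\le\lambda,\qquad IF_{r'}QF_{r'-1}Q\cdots QF_rI=0\quad(r<r').
\end{equation}
The first relation holds because $IF_rI$ acts as $F_0$ on constants. For the second, a function in the range of $QF_{r'-1}\cdots QF_rI$ has mean zero and depends only on $b_r,\dots,b_{r'-1}$. Its product with $F(b_{r'})$ therefore has mean zero.

Expand $G=PF_sPF_{s-1}\cdots PF_1$ using $P=I+Q$. By \eqref{eq-vanish}, a term vanishes unless its factors $I$ occupy consecutive positions. There are at most $s^2$ remaining terms, and each has norm at most $\lambda^{s-1}$. Thus $\norm G\le s^2\lambda^{s-1}$.

The compression of $G^t$ to the constant functions is the average of $D=|B|q^{st}$ words in $f_1,\dots,f_N$, and the words do not depend on $(f_i)$. Their sum has norm at most $D(s^2\lambda^{s-1})^t$. As $t\to\infty$, the logarithm of this bound to the base $D$ tends to
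\[
1+\frac{\log(s^2\lambda^{s-1})}{s\log q}.
\]
As $m\to\infty$, we have $\log q\sim2\log(1/\lambda)$, so this number tends to $\frac12+\frac1{2s}$. It suffices to take first $m$ and then $t$ large.
\end{proof}

The next lemma explains why the loss $D^\eta$ is harmless: it enters only through its logarithm.

\begin{lemma}\label{lem-lines}
Let $L$ be a self-adjoint operator with an orthonormal basis of eigenvectors, and let $K_0$ be their linear span. Let $T$ be a unitary and $\Lambda\ge e$. Suppose that, for both choices of sign,
\[
|\la Te^{\mp L/2}\xi,e^{\pm L/2}\zeta\ra|\le\Lambda\norm\xi\norm\zeta,\qquad\xi,\zeta\in K_0.
\]
Then $T$ and $T^*$ preserve the domain of $L$, and $\norm{LT-TL}\le2e\log\Lambda$.
\end{lemma}

\begin{proof}
For unit vectors $\xi,\zeta\in K_0$, the function $f(z)=\la Te^{-zL}\xi,e^{\overline zL}\zeta\ra$ is entire and bounded on vertical strips. It is bounded by $1$ on $\operatorname{Re}z=0$ and by $\Lambda$ on $\operatorname{Re}z=\pm\frac12$. The three-lines theorem gives $|f(z)|\le e$ for $|z|\le(2\log\Lambda)^{-1}$. By Cauchy's estimate,
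\[
|\la T\xi,L\zeta\ra-\la TL\xi,\zeta\ra|=|f'(0)|\le2e\log\Lambda.
\]
Since $K_0$ is a core for $L$, this proves the assertions about $T$. The hypothesis also holds for $T^*$.
\end{proof}

\begin{proposition}\label{prop-angle}
For $i=1,2$, let $\cM_i\subseteq B(K_i)$ be a von Neumann algebra and $\xi_i\in K_i$ a unit vector. Suppose that, for each $i$, the centralizer of the state $\omega_{\xi_i}|_{\cM_i}$ contains finitely many unitaries $v_1,\dots,v_N$ with $\norm{\sum_rv_r\otimes\overline{v_r}}<N$. Then for every $m$ there are $k\in\mathbb N$ and operators
\[
A_1\in B(K_1)\vt\cM_2\otimes M_k,\qquad A_2\in\cM_1\vt B(K_2)\otimes M_k
\]
such that $\dist(A_1,\cM_1\vt\cM_2\otimes M_k)>m\norm{A_1-A_2}$.
\end{proposition}

\begin{proof}
By repeating terms, we may assume that the two lists have the same length. Fix an integer $\ell\ge5$. Apply Lemma \ref{lem-amplify}, with $\eta=\frac1{2\ell}$, to the unitaries $v_r\otimes\overline{v_r}$ of both lists, and append the adjoints of the resulting words. For some large $D$ we obtain lists of unitaries $x_1,\dots,x_D$ and $y_1,\dots,y_D$ in the respective centralizers. Each list is permuted by taking adjoints, and
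\begin{equation}\label{eq-raman}
\Big\Vert\sum_jx_j\otimes\overline{x_j}\Big\Vert\le\frac\rho2,\qquad\Big\Vert\sum_jy_j\otimes\overline{y_j}\Big\Vert\le\frac\rho2,\qquad\text{where }\rho=D^{\frac12+\frac1\ell}.
\end{equation}

\textit{Step 1: the weights.} By \eqref{eq-raman}, the map $\Theta(a)=\sum_jx_jax_j^*=\sum_jx_j^*ax_j$ has norm at most $\rho/2$ on the Hilbert--Schmidt operators. If $p$ is the projection onto $\Comp\xi_1$, then $g=\sum_{n\ge0}\rho^{-n}\Theta^n(p)$ is compact and satisfies $p\le g\le2$ and $\Theta(g)\le\rho g$. The last inequality shows that $\ker g$ reduces every $x_j$. Repeat the construction inside $\ker g$ and use Zorn's lemma. The direct sum of the resulting operators is an injective diagonalizable operator $g_1$ on $K_1$ with
\[
p\le g_1\le2,\qquad\Theta(g_1)\le\rho g_1.
\]
Since $p\le g_1$, the vector $\xi_1$ lies in the domain of $g_1^{-1/2}$, and $\Vert g_1^{-1/2}\xi_1\Vert\le1$. Hence $\xi_1$ lies in the domain of $\log g_1$, and Jensen's inequality gives
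\begin{equation}\label{eq-origin}
\la(\log g_1)\xi_1,\xi_1\ra\ge0.
\end{equation}
For $\bj=(j_1,\dots,j_\ell)$ put $x_\bj=x_{j_\ell}\cdots x_{j_1}$. Then
\begin{equation}\label{eq-super}
\sum_\bj x_\bj^*g_1x_\bj=\sum_\bj x_\bj g_1x_\bj^*=\Theta^\ell(g_1)\le\rho^\ell g_1.
\end{equation}
Define $g_2$ and $y_\bj$ in the same way from the second list.

\textit{Step 2: the walk.} Let $\mathcal F\in M_D$ be the unitary Fourier matrix, whose entries have modulus $D^{-1/2}$. For each array of signs $\sigma\in\{\pm1\}^{\ell\times D}$, put
\[
X_t^\sigma=\sum_{j=1}^D\sigma_{t,j}\,x_j\otimes y_j\otimes e_{jj},\qquad T=\bigoplus_\sigma X_\ell^\sigma\mathcal FX_{\ell-1}^\sigma\mathcal F\cdots\mathcal FX_1^\sigma.
\]
Then $T$ is a unitary in $\mathcal N=\cM_1\vt\cM_2\otimes M_k$, where $k=2^{\ell D}D$. Expanding gives $T=\sum_\bj x_\bj\otimes y_\bj\otimes c_\bj$, with
\[
c_\bj=\bigoplus_\sigma\Big(\prod_{t=1}^\ell\sigma_{t,j_t}\Big)\Big(\prod_{t=1}^{\ell-1}\mathcal F_{j_{t+1}j_t}\Big)e_{j_\ell j_1}.
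\]
Distinct indices $\bj$ give orthogonal functions of $\sigma$. Therefore
\begin{equation}\label{eq-coin}
\norm{c_\bj}=D^{-\frac{\ell-1}2},\qquad\tr(c_\bj^*c_{\bj'})=\delta_{\bj\bj'}D^{-\ell}.
\end{equation}

Regard $g_1,g_2$ as commuting operators on $K_1\otimes K_2\otimes\Comp^k$. Put $L_i=\log g_i$, and let $K_0$ be the span of a common orthonormal eigenbasis of elementary tensors. By \eqref{eq-super}, the operators $g_1^{1/2}x_\bj g_1^{-1/2}$ and $g_1^{1/2}x_\bj^*g_1^{-1/2}$ are bounded, and likewise for $g_2$ and $y_\bj$. So Lemma \ref{lem-lines} applies to each $L_i$ with some finite $\Lambda$, and
\[
A_i=T^*L_iT-L_i
\]
extends to a bounded operator. Both $T$ and $L_1$ commute with the unitaries of $\cM_2'$, so $A_1\in B(K_1)\vt\cM_2\otimes M_k$. Similarly, $A_2\in\cM_1\vt B(K_2)\otimes M_k$.

\textit{Step 3: the upper bound.} Put $L=L_1-L_2$. For unit vectors $\xi,\zeta\in K_0$, the Cauchy--Schwarz inequality, \eqref{eq-super} and \eqref{eq-coin} give
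\begin{align*}
|\la Te^{-L/2}\xi,e^{L/2}\zeta\ra|&=\Big|\sum_\bj\big\la c_\bj\,g_1^{1/2}x_\bj g_1^{-1/2}\xi,\ g_2^{1/2}y_\bj^*g_2^{-1/2}\zeta\big\ra\Big|\\
&\le D^{-\frac{\ell-1}2}\Big(\sum_\bj\Vert g_1^{1/2}x_\bj g_1^{-1/2}\xi\Vert^2\Big)^{\frac12}\Big(\sum_\bj\Vert g_2^{1/2}y_\bj^*g_2^{-1/2}\zeta\Vert^2\Big)^{\frac12}\\
&\le D^{-\frac{\ell-1}2}\rho^\ell=D^{\frac32}.
\end{align*}
Exchanging the two factors gives the same bound for $-L$. By Lemma \ref{lem-lines},
\begin{equation}\label{eq-upper}
\norm{A_1-A_2}\le3e\log D.
\end{equation}

\textit{Step 4: the lower bound.} Let $\omega=\omega_{\xi_1}\otimes\omega_{\xi_2}\otimes\tr$. This is an average of vector states whose vectors lie in the domain of $L_1$. Since $T$ is in the centralizer of $\omega|_{\mathcal N}$, the functional $\omega(T\,\cdot\,T^*)-\omega$ vanishes on $\mathcal N$. Hence
\[
2\dist(A_1,\mathcal N)\ge\omega(TA_1T^*)-\omega(A_1)=2\omega(L_1)-\omega(TL_1T^*)-\omega(T^*L_1T).
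\]
We have $\omega(L_1)\ge0$ by \eqref{eq-origin}. By Jensen's inequality, \eqref{eq-coin} and \eqref{eq-super},
\[
\omega(T^*L_1T)\le\log\omega(T^*g_1T)=\log\big(D^{-\ell}\la\Theta^\ell(g_1)\xi_1,\xi_1\ra\big)\le\log\big(2D^{1-\frac\ell2}\big).
\]
The same estimate holds for $\omega(TL_1T^*)$. Thus $\dist(A_1,\mathcal N)\ge(\frac\ell2-2)\log D$. In view of \eqref{eq-upper}, it suffices to choose $\ell$ with $\frac\ell2-2>3em$.
\end{proof}

\begin{theorem}\label{thm-product}
Let $\g_1,\g_2$ be discrete quantum groups such that neither $L^\infty(\hg_1)$ nor $L^\infty(\hg_2)$ is injective. For every $\epsilon>0$, there is a non-unitarizable invertible representation $V$ of $\g_1\times\g_2$ with $\norm V,\norm{V^{-1}}\le1+\epsilon$.
\end{theorem}

\begin{proof}
Let $\cM$ be either of the two algebras. We first check that the centralizer $\cM^h$ of the Haar state is not injective. The modular group is diagonal on suitable matrix coefficients, so it extends to an action of a compact abelian group $C$ with fixed point algebra $\cM^h$. The characters of $C$ give a partition of unity in $\cM\rtimes C$, all of whose corners are isomorphic to $\cM^h$. If $\cM^h$ were injective, then so would be $\cM\rtimes C$, and hence $\cM$ by Takesaki duality.

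The algebra $\cM^h$ is finite. By Haagerup's criterion \cite[Lemma 2.2]{Ha85}, it therefore contains a non-zero central projection $z$ and unitaries $v_1,\dots,v_N$ with $\norm{\sum_rzv_r\otimes\overline{zv_r}}<N$. So $z\cM z\subseteq B(zH)$, with the vector $z\xi_0/\norm{z\xi_0}$, satisfies the hypothesis of Proposition \ref{prop-angle}. The restriction of $W$ to $zH$ has $z\cM z$ as its algebra of intertwiners.

Call these restrictions $W_1$ and $W_2$, and take $k,A_1,A_2$ from Proposition \ref{prop-angle}. The external tensor product $U=(W_1)_{13}(W_2)_{24}\otimes1_k$ is a unitary representation of $\g_1\times\g_2$, with
\[
\Mor(U)=\Mor(W_1)\vt\Mor(W_2)\otimes M_k.
\]
Since $A_1$ commutes with $W_2$ and $A_2$ commutes with $W_1$,
\[
\partial_U(A_1)=\norm{[W_1,A_1-A_2]}\le2\norm{A_1-A_2}.
\]
Lemma \ref{lem-triangular} completes the proof.
\end{proof}

If $\g$ is of Kac type and not amenable, Theorem \ref{thm-product} applies to $\g\times\g$ by Section \ref{sec-regular}. If $\g$ is amenable and of Kac type, then so is $\g\times\g$, and \cite[Section 4.1]{BrYo19} applies. This proves Main Result 1.

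\subsection{Non-unitarizable representations of discrete quantum groups of Kac type}

In this subsection $\g$ is of Kac type. Let $P_\alpha$ be the projection of $H$ onto the span of the coefficients of $u^\alpha$. Let $\cZ\cong\ell^\infty(\Irr(\hg))$ be the von Neumann algebra generated by these projections. Define
\[
\cD=C^*\big(\Pol(\hg),\cZ\big)\subseteq B(H),\qquad\widetilde\cD=C^*\big(1\otimes\cD,\ W^*(1\otimes\cD)W\big).
\]
Here $\Delta$ denotes the comultiplication of $\hg$. Consider the unitaries on $H\otimes H$ given by
\[
\Omega_1(b\otimes a)=\Delta(a)(b\otimes1),\qquad\Omega_2(a\otimes b)=\Delta(a)(1\otimes b),\qquad a,b\in\Pol(\hg).
\]
They implement the left and right translation actions $\delta_1(X)=\Omega_1(1\otimes X)\Omega_1^*$ and $\delta_2(X)=\Omega_2(X\otimes1)\Omega_2^*$. For $a\in\Pol(\hg)$ and $f\in\cZ$,
\begin{equation}\label{eq-actions}
\delta_1(a)=\delta_2(a)=\Delta(a),\qquad\delta_1(f)=1\otimes f,\qquad\delta_2(f)=f\otimes1.
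\end{equation}
Identify $P_\alpha H$ with $\Comp^{n_\alpha}\otimes\Comp^{n_\alpha}$ through the orthonormal basis $\sqrt{n_\alpha}\,u_{ij}^\alpha$. The fixed points of $\delta_1$ form the commutant of $\bigoplus_\alpha M_{n_\alpha}\otimes1$, and those of $\delta_2$ form the commutant of $\bigoplus_\alpha1\otimes M_{n_\alpha}$. In particular, fixed points of $\delta_1$ commute with $\cZ$, and common fixed points belong to $\cZ$.

The first part of the next proof adapts an argument for fixed point algebras from \cite{DLRZ02} and \cite[Proposition A.13]{Ka04}.

\begin{lemma}\label{lem-exact}
The algebras $1\otimes\cZ$ and $W^*(1\otimes\cZ)W$ commute. If $\g$ is exact, then $\widetilde\cD$ is exact.
\end{lemma}

\begin{proof}
Suppose that $C=C_r(\hg)$ is exact. We first show that $\cD$ is exact. By \eqref{eq-actions}, the map $\delta=(\id\otimes\delta_2)\delta_1=(\delta_1\otimes\id)\delta_2$ is an injective $*$-homomorphism from $\cD$ to $C\otimes\cD\otimes C$. By invariance of $h$, the map $\mathcal E=(h\otimes\id\otimes h)\delta$ takes values in the common fixed points, hence in $\cZ$.

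Let $I$ be an ideal of a $C^*$-algebra $B$, and let $X\in\cD\otimes B$ vanish in $\cD\otimes B/I$. Since $\cZ$ is commutative, $(\mathcal E\otimes\id)(X^*X)\in\cZ\otimes I$. As $h\otimes h$ is faithful, the image of $(\delta\otimes\id)(X)$ in
\[
C\otimes C\otimes\big((\cD\otimes B)/(\cD\otimes I)\big)
\]
is zero. Exactness of $C\otimes C$ gives $(\delta\otimes\id)(X)\in C\otimes\cD\otimes C\otimes I$. Let $(e_i)$ be an approximate unit of $I$. Since $\delta\otimes\id$ is isometric, $X(1\otimes e_i)\to X$. Thus $X\in\cD\otimes I$, and $\cD$ is exact.

Now let $\g$ be any discrete quantum group of Kac type. In Sweedler notation, define $Z(b\otimes a)=b_{(2)}\otimes ab_{(1)}$. On $P_\alpha H\otimes H$ we have
\[
Z=\sum_{k,i}(e_{ki}\otimes1)\otimes\pi_r\big((u^\alpha_{ki})^*\big),
\]
which is a multiple of the block $W^{\overline\alpha}$. So $Z$ is the image of $W$ under a faithful normal representation of its first leg. Since $Z^*(b\otimes a)=b_{(2)}\otimes aS(b_{(1)})$, we get
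\[
\Omega_1Z^*(b\otimes a)=a_{(1)}S(b_{(2)})b_{(3)}\otimes a_{(2)}S(b_{(1)})=a_{(1)}\otimes a_{(2)}S(b).
\]
Hence conjugation by $\Omega_1$ sends $Z^*(1\otimes f)Z$ to $f\otimes1$ for $f\in\cZ$. It also sends $1\otimes f$ to $1\otimes f$, which proves the first assertion. Finally, for $a\in\Pol(\hg)$ it sends $1\otimes a=Z^*(1\otimes a)Z$ to $\Delta(a)$. Thus $\widetilde\cD$ embeds in $\cD\otimes\cD$, which is exact when $\g$ is.
\end{proof}

We next construct the quantum version of the splitting of edges in \cite{OAI26}. Let $u\in\Pol(\hg)\otimes M_n$ be a unitary representation, and let $N(\alpha,\beta)$ be the multiplicity of $\beta$ in $u\otimes\alpha$. Put
\[
p_{\alpha\beta}=(P_\alpha\otimes1)\,u^*(P_\beta\otimes1)u.
\]
We write $E=\id\otimes\tr$ for the normalized partial trace over $M_n$.

\begin{lemma}\label{lem-split}
The operators $p_{\alpha\beta}$ are mutually orthogonal projections with sum $1$, and
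\begin{equation}\label{eq-traces}
(\id\otimes\Tr)(p_{\alpha\beta})=N(\alpha,\beta)\frac{n_\beta}{n_\alpha}P_\alpha,\qquad(\id\otimes\Tr)(up_{\alpha\beta}u^*)=N(\alpha,\beta)\frac{n_\alpha}{n_\beta}P_\beta.
\end{equation}
If $u$ is self-conjugate and $\norm{\chi_u}<\theta n$, then there is a set $\mathcal S$ of pairs such that $p=\sum_{(\alpha,\beta)\in\mathcal S}p_{\alpha\beta}$ belongs to $\cD\otimes M_n$ and
\begin{equation}\label{eq-split}
E(p)\le\theta,\qquad E\big(u(1-p)u^*\big)\le\theta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-actions} and unitarity of $u$, the entries $\sum_cu_{ca}^*P_\beta u_{cb}$ of $u^*(P_\beta\otimes1)u$ are fixed by $\delta_1$. They therefore commute with $P_\alpha$, which proves the first assertion. By unitarity of $\overline u$, the operator $\sum_{a,c}u_{ca}^*P_\beta u_{ca}$ is also fixed by $\delta_2$, so it lies in $\cZ$. Its trace on the $n_\alpha^2$-dimensional space $P_\alpha H$ is
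\[
n_\alpha\sum_{a,c,i,j}\Vert P_\beta(u_{ca}u_{ij}^\alpha)\Vert^2=n_\alpha N(\alpha,\beta)n_\beta,
\]
by the Schur orthogonality relations. This gives the first formula in \eqref{eq-traces}. The same computation for $\overline u$, with Frobenius reciprocity, gives the second.

Under the additional hypotheses, $N$ is symmetric. It is the matrix of $\chi_u$ on the closed span of the irreducible characters, so $\norm N<\theta n$. On each connected component of its graph, choose a vertex and apply $\sum_{j\ge0}(\theta n)^{-j}N^j$ to the point mass at that vertex. This gives a strictly positive function $f$ on $\Irr(\hg)$ with $Nf\le\theta nf$. Let
\[
\mathcal S=\{(\alpha,\beta):N(\alpha,\beta)\ne0,\ f(\beta)/n_\beta\ge f(\alpha)/n_\alpha\}.
\]
On $\mathcal S$ we have $n_\beta/n_\alpha\le f(\beta)/f(\alpha)$. On the other edges we have $n_\alpha/n_\beta\le f(\alpha)/f(\beta)$. Summing \eqref{eq-traces} proves \eqref{eq-split}.

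By \eqref{eq-frob}, the bipartite graph $\{(\alpha,\beta):N(\alpha,\beta)\ne0\}$ has bounded degree. A greedy colouring therefore partitions $\mathcal S$ into finitely many induced matchings. The sum of $p_{\alpha\beta}$ over such a matching is $(z\otimes1)u^*(z'\otimes1)u$, where $z,z'\in\cZ$ are the indicators of its two vertex sets. Hence $p\in\cD\otimes M_n$.
\end{proof}

We use the following theorem of Haagerup and Thorbj{\o}rnsen \cite[Theorem 4.5]{HaTh99}. Let $t_1,\dots,t_r$ be operators between two Hilbert spaces such that $\sum t_i^*t_i\le1$, $\sum t_it_i^*\le1$, and all $t_i^*t_j$ lie in a unital exact $C^*$-algebra. Let $G_1,\dots,G_r$ be independent $s\times s$ matrices with independent centred complex Gaussian entries of variance $1/s$. Then, almost surely,
\begin{equation}\label{eq-HT}
\limsup_{s\to\infty}\Big\Vert\sum_it_i\otimes G_i\Big\Vert\le2.
\end{equation}

\begin{lemma}\label{lem-weights}
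Let $\mathcal A$ be a unital exact $C^*$-algebra and $m\in\mathbb N$. Let $X_1,X_2\in\mathcal A\otimes M_n$ be positive contractions with $E(X_i)\le1/m$. Then there are $k\in\mathbb N$ and a completely positive map $\Phi:M_n\to M_k$ such that $\norm{(\id\otimes\Phi)(X_i)}\le5$ for $i=1,2$, and
\begin{equation}\label{eq-L2}
\frac m2\tr(b^*b)\le\tr\big(\Phi(b)^*\Phi(b)\big)\le3m^2\tr(b^*b),\qquad b\in M_n.
\end{equation}
\end{lemma}

\begin{proof}
Take independent $s\times s$ Gaussian matrices $G_{ajc}$ as above, for $1\le a,c\le n$ and $1\le j\le m$. Let $e_{jc}$ be the $m\times n$ matrix units. Put $k=ns$ and
\[
G_a=\frac1{\sqrt n}\sum_{j,c}e_{jc}\otimes G_{ajc},\qquad\Phi(e_{ab})=G_a^*G_b.
\]
Then $\Phi$ is completely positive. Let $X$ be $X_1$ or $X_2$, and put $t_{ajc}=n^{-1/2}X^{1/2}(1\otimes e_a)\otimes e_{jc}$, where $e_a$ is the $a$-th basis column of $\Comp^n$. Then $(\id\otimes\Phi)(X)=Y^*Y$ for $Y=\sum t_{ajc}\otimes G_{ajc}$, and
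\[
\sum t_{ajc}^*t_{ajc}=mE(X)\otimes1\le1,\qquad\sum t_{ajc}t_{ajc}^*=X\otimes1\le1.
\]
All products $t_{ajc}^*t_{a'j'c'}$ lie in $\mathcal A\otimes M_n$. By \eqref{eq-HT}, the required norm bounds hold with probability tending to $1$.

Wick's formula gives
\[
\mathbb E\,\tr\big(\Phi(e_{ab})^*\Phi(e_{cd})\big)=\frac mn\delta_{ac}\delta_{bd}+\frac{m^2}{n^2}\delta_{ab}\delta_{cd},
\]
and the variances tend to $0$ as $s\to\infty$. Thus the quadratic form in the middle of \eqref{eq-L2} converges in probability to $m\tr(b^*b)+m^2|\tr b|^2$. So \eqref{eq-L2} also holds with probability tending to $1$.
\end{proof}

\begin{theorem}\label{thm-single}
Let $\g$ be a non-amenable discrete quantum group of Kac type that is exact or has subexponential dimension growth. For every $\epsilon>0$, there is a non-unitarizable invertible representation $V$ of $\g$ with $\norm V,\norm{V^{-1}}\le1+\epsilon$.
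\end{theorem}

\begin{proof}
By \eqref{eq-kesten}, there are a self-conjugate $v$ and $\theta_0<1$ with $\norm{\chi_v}<\theta_0\dim v$. Apply Lemma \ref{lem-split} to $u=v^{\otimes\ell}$ and $\theta=\theta_0^\ell$. Put
\[
Y=W^*(1\otimes p)W-1\otimes p\in\widetilde\cD\otimes M_n.
\]
This is a self-adjoint contraction. We write $u$ for $1\otimes u$, which commutes with $W$. With $q=u(1-p)u^*$, we then have
\begin{equation}\label{eq-other}
uYu^*=1\otimes q-W^*(1\otimes q)W.
\end{equation}
Fix $m\in\mathbb N$. We claim that, for all large $\ell$, there are $X_1,X_2$ as in Lemma \ref{lem-weights} such that
\begin{equation}\label{eq-dominate}
|Y|\le X_1,\qquad u|Y|u^*\le X_2.
\end{equation}

Suppose first that $\g$ is exact. Take $\mathcal A=\widetilde\cD$, which is exact by Lemma \ref{lem-exact}, and take equality in \eqref{eq-dominate}. Since $Y^2\le2W^*(1\otimes p)W+2(1\otimes p)$, Kadison's inequality and \eqref{eq-split} give
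\[
E(|Y|)\le E(Y^2)^{1/2}\le2\sqrt\theta.
\]
By \eqref{eq-other}, the same bound holds for $E(u|Y|u^*)$. This proves the claim in the exact case.

Suppose next that $\g$ has subexponential dimension growth. Decompose $u$ into irreducible summands, given by projections $e_i\in M_n$, and let $\kappa$ be their largest rank. Both $p$ and $q$ commute with every $P_\alpha\otimes e_i$. Let $p'$ be the sum of those $P_\alpha\otimes e_i$ for which $p(P_\alpha\otimes e_i)\ne0$. For each such pair, \eqref{eq-traces} and \eqref{eq-frob}, applied to the $i$-th summand, give
\[
(\id\otimes\Tr)\big(p(P_\alpha\otimes e_i)\big)\ge\kappa^{-1}P_\alpha\ge\kappa^{-2}(\id\otimes\Tr)(P_\alpha\otimes e_i).
\]
Thus $p\le p'$ and $E(p')\le\kappa^2\theta$. Let $\mathcal A$ be the $C^*$-algebra generated by $1\otimes\cZ$ and $W^*(1\otimes\cZ)W$, which is commutative by Lemma \ref{lem-exact}. The projections $1\otimes p'$ and $W^*(1\otimes p')W$ commute. Their supremum $X_1\in\mathcal A\otimes M_n$ dominates $|Y|$, and $E(X_1)\le2\kappa^2\theta$. Construct $X_2$ from $q$ in the same way. Since $\kappa^2\theta\to0$ as $\ell\to\infty$, the claim follows.

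Choose $\ell$ such that the claim holds and $3m^2\theta\le1$. Take $\Phi$ from Lemma \ref{lem-weights}, and write $\Phi$ also for its amplifications. Put
\[
U=W\otimes1_k,\qquad A=\Phi(up)\in B(H)\otimes M_k.
\]
Factor $uY=\big(u|Y|^{1/2}\operatorname{sgn}Y\big)|Y|^{1/2}$. The Cauchy--Schwarz inequality for completely positive maps and \eqref{eq-dominate} give
\begin{equation}\label{eq-five}
\partial_U(A)=\norm{\Phi(uY)}\le\norm{\Phi(u|Y|u^*)}^{\frac12}\norm{\Phi(|Y|)}^{\frac12}\le5.
\end{equation}

It remains to estimate the distance from $A$ to $\Mor(U)=\cM\otimes M_k$. For $X\in B(H)\otimes M_k$, put $\norm X_2=(\omega_{\xi_0}\otimes\tr)(X^*X)^{1/2}$. The Hilbert space estimates \eqref{eq-L2} remain valid after tensoring with $H$. With \eqref{eq-split}, they give
\[
\norm{\Phi(u)}_2^2\ge\frac m2,\qquad\norm A_2^2\le3m^2\theta\le1,\qquad\norm{(\Phi(u)-A)^*}_2^2\le3m^2\theta\le1.
\]
Let $B\in\cM\otimes M_k$. Since $h$ is a trace, $\norm{\Phi(u)-B}_2=\norm{(\Phi(u)-B)^*}_2$. Therefore
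\[
\sqrt{m/2}\le\norm B_2+\norm{(\Phi(u)-B)^*}_2\le2+2\norm{A-B}.
\]
As $m$ is arbitrary, \eqref{eq-five} and Lemma \ref{lem-triangular} finish the proof.
\end{proof}

Theorem \ref{thm-single} is the implication (c)$\Rightarrow$(a) of Main Result 2. The implication (a)$\Rightarrow$(b) is \cite[Section 4.1]{BrYo19}, and (b)$\Rightarrow$(c) is immediate.

\subsection{Non-degenerate representations that are not invertible}

Now let $\g$ be an arbitrary discrete quantum group, with comultiplication $\Delta$. Fix $\alpha\in\Irr(\hg)$. Define $w\in\ell^\infty(\g)\otimes B(H_\alpha)$ by letting it act on the $\beta'$-isotypic part of $H_\beta\otimes H_\alpha$ as the scalar $d_{\beta'}/d_\beta$. By Frobenius reciprocity, $d_\alpha^{-1}\le w\le d_\alpha$. The construction rests on the following one-sided estimate, whose constant does not involve $d_\alpha$.

\begin{lemma}\label{lem-onesided}
We have $(\Delta\otimes\id)(w)\le\nu_\alpha^2\,(1\otimes w)$.
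\end{lemma}

\begin{proof}
Fix $\gamma,\beta\in\Irr(\hg)$, and let $X$ be the block of $(\Delta\otimes\id)(w)$ on $H_\gamma\otimes H_\beta\otimes H_\alpha$. For a representation $v$ of $\hg$, let $\mathbf d_v\in\Mor(v)$ act on each isotypic part by the quantum dimension of its irreducible type. Let $\Tr_v$ be the categorical trace. Then
\[
X=\mathbf d_{\gamma\otimes\beta\otimes\alpha}\,(\mathbf d_{\gamma\otimes\beta}^{-1}\otimes1).
\]
For a projection $z\in\Mor(v)$, the number $\Tr_v(z\mathbf d_v^{-1})$ counts the irreducible summands in the range of $z$.

Let $t\in\Mor(\beta',\beta\otimes\alpha)$ and $s\in\Mor(\mu,\gamma\otimes\beta')$ be isometries, with $\beta'$ and $\mu$ irreducible. Put $r=(1\otimes t)s$ and $y=(\id\otimes\Tr_\alpha)(rr^*)\in\Mor(\gamma\otimes\beta)$. Since $rr^*\le1\otimes tt^*$, we have
\[
0\le y\le1\otimes(\id\otimes\Tr_\alpha)(tt^*)=d_{\beta'}/d_\beta.
\]
Also $y=\widetilde r\,\widetilde r^{\,*}$, where $\widetilde r\in\Mor(\mu\otimes\overline\alpha,\gamma\otimes\beta)$ is the Frobenius transform of $r$. So the range of $y$ has at most $\nu_\alpha$ irreducible summands. The scalar $r^*Xr$ therefore satisfies
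\[
r^*Xr=d_\mu^{-1}\Tr_{\gamma\otimes\beta\otimes\alpha}(rr^*X)=\Tr_{\gamma\otimes\beta}\big(y\,\mathbf d_{\gamma\otimes\beta}^{-1}\big)\le\nu_\alpha\frac{d_{\beta'}}{d_\beta}.
\]
As $s$ is arbitrary, $(1\otimes t^*)X(1\otimes t)\le\nu_\alpha d_{\beta'}/d_\beta$.

Decompose $\beta\otimes\alpha$ into irreducibles by at most $\nu_\alpha$ isometries $t_j$, and put $z_j=1\otimes t_jt_j^*$. Since $X\ge0$ and $\sum_jz_j=1$, we conclude that
\[
X\le\nu_\alpha\sum_jz_jXz_j\le\nu_\alpha^2(1\otimes w).\qedhere
\]
\end{proof}

We choose exponents as in the interpolation argument of \cite{KhYo26}.

\begin{theorem}\label{thm-noninvertible}
Suppose that \eqref{eq-criterion} holds, and let $0<\epsilon\le1$. Then $\g$ has a non-degenerate representation of norm at most $1+\epsilon$ that is not invertible, and hence not unitarizable.
\end{theorem}

\begin{proof}
Let $U\in\ell^\infty(\g)\vt B(\ell^2(\g))$ be the multiplicative unitary of $\g$. It is a unitary representation, and $\Delta(a)=U^*(1\otimes a)U$ for $a\in\ell^\infty(\g)$. For each $\alpha$, with $w$ as above, define a representation on $\ell^2(\g)\otimes H_\alpha$ by
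\[
V_\alpha=(1\otimes w^{t/2})\,U_{12}\,(1\otimes w^{-t/2}),\qquad t=\frac{\log(1+\epsilon)}{\log(1+\nu_\alpha)}\in(0,1].
\]
Then
\[
V_\alpha^*V_\alpha=(1\otimes w^{-t/2})\,\big((\Delta\otimes\id)(w)\big)^t\,(1\otimes w^{-t/2}).
\]
Lemma \ref{lem-onesided} and operator monotonicity of $x\mapsto x^t$ give $\norm{V_\alpha}\le\nu_\alpha^t\le1+\epsilon$.

Consider the block with $\gamma=\overline\alpha$ and $\beta$ trivial. There $1\otimes w=d_\alpha$, whereas $(\Delta\otimes\id)(w)$ acts on the invariant vector of $\overline\alpha\otimes\alpha$ as $d_\alpha^{-1}$. Hence $\Vert V_\alpha^{-1}\Vert\ge d_\alpha^t$. By \eqref{eq-criterion}, these lower bounds are unbounded in $\alpha$. So the non-degenerate representation $\bigoplus_\alpha V_\alpha$ is not invertible.
\end{proof}

\begin{corollary}
Let $\g$ have subexponential dimension growth. Then every non-degenerate representation of $\g$ is unitarizable if and only if $\g$ is amenable and of Kac type.
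\end{corollary}

\begin{proof}
The Kac case is Main Result 2. Otherwise, choose $\beta$ with $\norm{Q_\beta}>1$. The Woronowicz matrix of $\beta^{\otimes\ell}$ is $Q_\beta^{\otimes\ell}$, so some irreducible summand $\alpha_\ell$ satisfies $d_{\alpha_\ell}\ge\norm{Q_{\alpha_\ell}}=\norm{Q_\beta}^\ell$. On the other hand, $\log(1+\nu_{\alpha_\ell})\le\log(1+n_{\alpha_\ell}^2)=o(\ell)$. Thus Theorem \ref{thm-noninvertible} applies.
\end{proof}

This completes the proof of Main Result 3.

\begin{example}[Duals of $q$-deformations]
Let $G$ be a non-trivial simply connected compact semisimple Lie group, and let $0<q<1$. The dual of $G_q$ is amenable, has polynomial growth and is not of Kac type \cite{NeTu13}. All its invertible representations are unitarizable by \cite{BrDaSa13}. Nevertheless, it has non-unitarizable non-degenerate representations of norm arbitrarily close to $1$.
\end{example}

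\begin{example}[Free orthogonal quantum groups]
The fusion rules of $O_N^+$ are those of $SU(2)$. So its $\ell$-th irreducible representation has $\nu_\ell=\ell+1$, while $d_\ell$ grows exponentially if $N\ge3$. Thus non-degeneracy does not imply invertibility even for discrete quantum groups of Kac type.
\end{example}

\begin{thebibliography}{JMRW22}

\bibitem[BT11]{BeTa11} A. Ben-Aroya and A. Ta-Shma, \emph{A combinatorial construction of almost-Ramanujan graphs using the zig-zag product}, SIAM J. Comput. 40 (2011), 267--290.

\bibitem[BF91]{BoFe91} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. 57 (1991), 290--298.

\bibitem[BDS13]{BrDaSa13} M. Brannan, M. Daws and E. Samei, \emph{Completely bounded representations of convolution algebras of locally compact quantum groups}, M\"unster J. Math. 6 (2013), 445--482.

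\bibitem[BY19]{BrYo19} M. Brannan and S.-G. Youn, \emph{On the similarity problem for locally compact quantum groups}, J. Funct. Anal. 276 (2019), 1313--1337.

\bibitem[Day50]{Da50} M. M. Day, \emph{Means for the bounded functions and ergodicity of the bounded representations of semi-groups}, Trans. Amer. Math. Soc. 69 (1950), 276--291.

\bibitem[Dix50]{Di50} J. Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) 12 (1950), 213--227.

\bibitem[DLRZ02]{DLRZ02} S. Doplicher, R. Longo, J. E. Roberts and L. Zsid\'o, \emph{A remark on quantum group actions and nuclearity}, Rev. Math. Phys. 14 (2002), 787--796.

\bibitem[Haa85]{Ha85} U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem[HT99]{HaTh99} U. Haagerup and S. Thorbj{\o}rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. 4 (1999), 341--450.

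\bibitem[JMRW22]{JMRW22} F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson, \emph{Almost Ramanujan expanders from arbitrary expanders via operator amplification}, Proc. 63rd IEEE Symposium on Foundations of Computer Science, 2022.

\bibitem[Kat04]{Ka04} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004), 366--401.

\bibitem[KY26]{KhYo26} F. Khosravi and S.-G. Youn, \emph{Non-unitarizable representations of compact and discrete quantum groups}, arXiv:2608.27737.

\bibitem[Kye08]{Ky08} D. Kyed, \emph{$L^2$-Betti numbers of coamenable quantum groups}, M\"unster J. Math. 1 (2008), 143--179.

\bibitem[MO10]{MoOz10} N. Monod and N. Ozawa, \emph{The Dixmier problem, lamplighters and Burnside groups}, J. Funct. Anal. 258 (2010), 255--259.

\bibitem[NT13]{NeTu13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

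\bibitem[OAI26]{OAI26} OpenAI, \emph{Unitarizability implies amenability for discrete groups}, preprint, 23 September 2026, github.com/openai/math.

\bibitem[Pis07]{Pi07} G. Pisier, \emph{Simultaneous similarity, bounded generation and amenability}, Tohoku Math. J. 59 (2007), 79--99.

\bibitem[Rua96]{Ru96} Z.-J. Ruan, \emph{Amenability of Hopf von Neumann algebras and Kac algebras}, J. Funct. Anal. 139 (1996), 466--499.

\bibitem[TS17]{Ta17} A. Ta-Shma, \emph{Explicit, almost optimal, epsilon-balanced codes}, Proc. 49th ACM Symposium on Theory of Computing, 2017, 238--251.

\bibitem[Tom06]{To06} R. Tomatsu, \emph{Amenable discrete quantum groups}, J. Math. Soc. Japan 58 (2006), 949--964.

\bibitem[VV07]{VaVe07} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007), 35--84.

\end{thebibliography}

\end{document}
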